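\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BL}{\mathcal{B}}
\newcommand{\LL}{L^\infty_yL^1_t}
\newcommand{\wt}{\widetilde}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Uniqueness and global-in-time regularity for a viscous model of congested flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study several densities on $\R^d$, $d\geq 2$, carried by a common velocity $v$ which obeys Brinkman's law $v-\Delta v+\na p=\rho f$. The pressure $p$ is related to the total density $\rho$ by a monotone graph, for example by the hard congestion constraint $\rho\leq 1$, $p\geq 0$, $(1-\rho)p=0$. We show that bounded weak solutions exist and are unique. We also show that H\"older and Lipschitz continuity of the densities persist for all times, and that the flow is then a $C^{1,\alpha}$ diffeomorphism, although the pressure is in general discontinuous. The data need not be small, and the estimates do not depend on the stiffness of the pressure law. As a consequence we obtain an algebraic rate of convergence in the incompressible limit.
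\end{abstract}
\maketitle

\section{Introduction}

We are concerned with a viscous medium made of $N\geq 1$ species, which share one velocity and compete for space according to the system
\begin{equation}\label{sys}
\begin{split}
\p_t n_i+\div (n_i v)&=n_iG_i(p),\qquad i=1,\ldots ,N,\\
v-\Delta v+\na p&=\rho f,\\
(\rho ,p)&\in \beta \hspace{3cm}\text{in }[0,\infty )\times \R^d,\quad d\geq 2.
\end{split}
\end{equation}
Here $n=(n_1,\ldots ,n_N)$ are nonnegative densities and $\rho :=\sum_i n_i$. The growth rates $G_i\colon [0,\infty )\to \R$ are Lipschitz and nonincreasing, and $f\in W^{1,\infty}(\R^d;\R^d)$ is a given force. The second equation is Brinkman's law, in which the viscosity has been made equal to $1$ by a rescaling. The pressure law $\beta$ is a monotone graph. Our main example is the \emph{hard congestion} law
\begin{equation}\label{hard}
\beta_\infty :=\{ (\rho ,p)\colon 0\leq \rho \leq 1,\ p\geq 0,\ (1-\rho )p=0\},
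\end{equation}
which is the limit of the laws $p=\rho^\gamma$ as $\gamma \to \infty$.

\smallskip

For $f=0$ and $N=1$, system \eqref{sys} is the model of tumour growth of Perthame and Vauchelet \cite{PV}. They obtained solutions for $\beta_\infty$ as limits, along subsequences, of solutions with power laws. Kim and Turanova \cite{KT} improved this to locally uniform convergence away from the interface. The case of two species was treated in \cite{DS} for $d=1$ and in \cite{DPSV} for all $d$; see also \cite{DJK} for general monotone laws and the limit of vanishing viscosity. For $G_i=0$, system \eqref{sys}--\eqref{hard} is an inertialess version of the free/congested Navier--Stokes system of Lions and Masmoudi \cite{LM}, see also \cite{PZ,BNP}. For that system strong solutions with both phases present have been constructed in one dimension \cite{DP}.

If the viscous term is removed (Darcy's law) and $N=1$, then uniqueness \cite{PQV,DMM} and rates of convergence as $\gamma\to\infty$ \cite{DDP} are known. With viscosity the comparison principle is lost, and the multidimensional results on \eqref{hard} listed above rely on compactness. To our knowledge, they leave open whether the congested problem has only one solution, whether it preserves any regularity of the density, and how fast the limit is attained. The closest uniqueness theorem that we know of is due to Szlenk \cite{Sz}. It concerns the compressible Stokes system in which the pressure is a $C^1$ function of the density, and so it does not cover \eqref{hard}.

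To see the difficulty, let $K$ be the kernel of $(1-\Delta )^{-1}$. Brinkman's law gives
\begin{equation}\label{vW}
v=-\na K*p+K*(\rho f),\qquad \div v=p-W,\qquad W:=K*p-\div K*(\rho f),
\end{equation}
so that $-W$ is the effective viscous flux \cite{Lions}. Consider \eqref{hard} with $N=1$, $f=0$ and $G_1(0)>0$. Then $W\geq 0$, and the density of a particle satisfies $\dot \rho =\rho (W-p+G_1(p))$. Hence it reaches $1$ in finite time, unless it vanishes. Before that time $p=0$, while afterwards $p-G_1(p)=W\geq 0$. Thus, however smooth the data, $p$ jumps across the boundary of the congested set $\{\rho =1\}$. Nothing is known a priori about this set, and a jump across an irregular set need not produce a Lipschitz velocity. Moreover, $p$ is not a function of $\rho$, so a difference of two pressures cannot be estimated by the difference of the densities at the same time.

The aim of this note is to answer the three questions above. By a \emph{pressure law} we mean an unbounded continuous curve $\beta \subset [0,\infty )^2$, starting at the origin, along which both coordinates are nondecreasing. We write $\beta \in \BL_L$ if
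\begin{itemize}
\item[(P1)] $\beta \cap \{\rho \leq 1/2\}$ is the graph of an $L$-Lipschitz function $\rho \mapsto \beta (\rho )$ on $[0,1/2]$,
\item[(P2)] $\rho \leq L(1+\sqrt p)$ for all $(\rho ,p)\in \beta$.
\end{itemize}
For instance, $\BL_1$ contains $\beta_\infty$ and all the laws $p=\rho^\gamma$, $\gamma \geq 2$. We call the initial data $n^0$ \emph{admissible} if $n^0_i\geq 0$, $\rho^0\in L^1(\R^d)$, and $\rho^0\leq r_0$ for some point $(r_0,p_0)\in \beta$. For $\beta_\infty$ the last condition is simply $\rho^0\leq 1$. A \emph{bounded weak solution} on $(0,T)$ consists of nonnegative $n_i,p\in L^\infty ((0,T)\times \R^d)$ such that $(\rho ,p)\in \beta$ almost everywhere and the first equation of \eqref{sys} holds in the sense of distributions, with initial data $n^0$ and with $v$ given by \eqref{vW}. Such $v$ is log-Lipschitz, and so it has a unique flow $X$.

\begin{thm}[Main result]\label{thm_main}
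Let $d\geq 2$, $\beta \in \BL_L$, $T>0$, and let $n^0$ be admissible.
\begin{enumerate}
\item[(i)] System \eqref{sys} has exactly one bounded weak solution on $(0,T)$, and
\[
\| n\|_{L^\infty}+\| p\|_{L^\infty}\leq C.
\]
\item[(ii)] Suppose that $n^0\in C^{0,\alpha}(\R^d)$, $\alpha \in (0,1]$, and let $0<\alpha'\leq \alpha$, $\alpha'<1$. Then $X(t)$ is a $C^1$ diffeomorphism, and for all $t\leq T$
\[
\| n(t)\|_{C^{0,\alpha}}+\| \na X(t)\|_{C^{0,\alpha'}}+\| \na (X(t)^{-1})\|_{C^{0,\alpha'}}+\esssup_{y\in \R^d}\int_0^T|\na v(s,X(s,y))|\dd s\leq C.
\]
\end{enumerate}
The constant $C$ depends only on $d,N,L,f,G_i,T,p_0,\| \rho^0\|_{L^1}$ and, in \textup{(ii)}, on $\alpha ,\alpha',\| n^0\|_{C^{0,\alpha}}$. In particular it does not otherwise depend on $\beta$.
\end{thm}

Since $T$ is arbitrary, the solution is global. One cannot expect more than Lipschitz continuity of $n$, since in the above example the density of a particle stops growing abruptly when it reaches $1$. Our second result concerns the incompressible limit. The data need not be well prepared.

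\begin{thm}[Incompressible limit]\label{thm_limit}
Let $n^0_i\geq 0$, $\rho^0\in L^1$ and $\rho^0\leq 1$. Let $(n^\gamma ,p^\gamma )$ and $(n,p)$ be the solutions for the laws $p=\rho^\gamma$, $\gamma \geq 2$, and $\beta_\infty$, and let $X^\gamma$, $X$ be their flows. For every $T>0$ there are $C,\sigma >0$ such that, on $(0,T)\times \R^d$,
\[
\| X^\gamma -X\|_{L^\infty}+\| n^\gamma \circ X^\gamma -n\circ X\|_{L^\infty}+\esssup_{y\in \R^d}\int_0^T|p^\gamma \circ X^\gamma -p\circ X|\dd t\leq C\gamma^{-\sigma}.
\]
Moreover $(n^\gamma ,p^\gamma )\to (n,p)$ in $L^1_{loc}([0,T]\times\R^d)$. If $n^0\in C^{0,\alpha}$ then $\| n^\gamma -n\|_{L^\infty}\leq C\gamma^{-\alpha \sigma}$.
\end{thm}

Our approach comes from the work of Mucha and O\.za\'nski \cite{MO} on a pressureless model of collective behaviour (see also \cite{Dan}). They pass to Lagrangian coordinates, control the force and the velocity gradient in $L^1$ in time, and show that the elliptic operator which generates the force is stable under the Lagrangian map. They work in spaces $L^1_t(B^s_{p,1})$ of continuous velocity gradients, which cannot contain our pressure. However, the deformation of the flow at a particle depends only on the integral of $|\na v|$ along the trajectory of that particle. We therefore take the time integral \emph{first}, and we set
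\[
\| g\|_{\LL}:=\esssup_y\int_0^T|g(t,y)|\dd t,\qquad
\| g\|_{C^{0,\alpha}_yL^1_t}:=\| g\|_{\LL}+\esssup_{y\neq y'}\int_0^T\frac{|g(t,y)-g(t,y')|}{|y-y'|^\alpha}\dd t.
\]
In these norms the pressure is regular. Roughly speaking, two nearby particles become congested at nearby times, so their pressures differ much only for a short while.

We now introduce the Lagrangian setting. Let
\[
m_i:=n_i\circ X,\quad \eta :=\rho \circ X,\quad q:=p\circ X,\quad u:=v\circ X,\quad w:=W\circ X,
\]
and let $J$ be the Jacobian of $X$, in the sense that
\begin{equation}\label{jac}
\int \phi (X(t,y))J(t,y)\dd y=\int \phi (x)\dd x\qquad \text{for all }\phi \in L^1(\R^d).
\end{equation}
With $H_i(q):=q-G_i(q)$, system \eqref{sys} becomes
\begin{equation}\label{lagr}
\p_tX=u,\qquad \p_tJ=(q-w)J,\qquad \p_tm_i=m_i(w-H_i(q)),\qquad (\eta ,q)\in \beta ,
\end{equation}
where
\begin{equation}\label{uw}
u=-(\na K)_X[q]+K_X[\eta f(X)],\qquad w=K_X[q]-\sum_j(\p_jK)_X[\eta f_j(X)],
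\end{equation}
and $k_X[g](t,y):=\int k(X(t,y)-X(t,y'))g(t,y')J(t,y')\dd y'$.

We say that $(X,J,m,q)$ is a \emph{Lagrangian solution} on $[0,T]$, with bound $M$, if each $X(t)$ is a homeomorphism of $\R^d$, the relations \eqref{jac}--\eqref{uw} hold with $m_i\geq 0$ and $\eta=\sum_i m_i$, and
\[
M^{-1}\leq J\leq M,\qquad \eta ,q\leq M,\qquad \| \eta (t)\|_{L^1}\leq M.
\]
We do not require that $X(0)=\mathrm{id}$. We say that $\wt\beta$ is \emph{$\eps$-close} to $\beta$ if $|\beta -\wt\beta |\leq \eps$ on $[0,1/2]$, and for every $(r,p)\in \wt\beta$ with $p\leq M$ there is $(r',p')\in \beta$ with $|r-r'|,|p-p'|\leq \eps$. In Section~\ref{sec_euler} we deduce both theorems from the following.

\begin{prop}[Main result in the Lagrangian coordinates]\label{prop_main}
Let $(X,J,m,q)$ and $(\wt X,\wt J,\wt m,\wt q)$ be Lagrangian solutions on $[0,T]$ with bound $M$, for pressure laws $\beta ,\wt\beta \in \BL_L$, and let
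\[
D(t):=\| X(t)-\wt X(t)\|_\infty +\| J(t)-\wt J(t)\|_\infty +\| m(t)-\wt m(t)\|_\infty .
\]
\begin{enumerate}
\item[(i)] If $\wt\beta$ is $\eps$-close to $\beta$ and $\eps ,D(0)\leq 1$, then
\[
\sup_{t\leq T}D(t)+\| q-\wt q\|_{\LL}+\| w-\wt w\|_{\LL}\leq C(D(0)+\eps )^\sigma .
\]
\item[(ii)] If $X(0)=\mathrm{id}$, $m(0)\in C^{0,\alpha}$, and $\alpha ,\alpha'$ are as in Theorem~\ref{thm_main}, then $X(t)$ is bi-Lipschitz with constant $C$, and
\[
\sup_{t\leq T}\big( \| m(t)\|_{C^{0,\alpha}}+\| \na X(t)\|_{C^{0,\alpha'}}\big) +\| q\|_{C^{0,\alpha}_yL^1_t}+\| \na v\circ X\|_{C^{0,\alpha'}_yL^1_t}\leq C.
\]
\end{enumerate}
Here $C,\sigma >0$ depend only on $d,N,L,f,G_i,T,M$ and, in \textup{(ii)}, on $\alpha ,\alpha',\| m(0)\|_{C^{0,\alpha}}$.
\end{prop}

The proof has two ingredients. The first is an estimate for the equation of a single particle (Lemma~\ref{lem_ode}), which plays the role of maximal $L^1$ regularity. It says that $w\mapsto q$ is, up to lower order terms, nonexpansive in $L^1_t$, for every pressure law. The second is the behaviour of the elliptic operators in the Lagrangian coordinates (Lemma~\ref{lem_ell}). Since the mass is finite, $q\mapsto w$ is a strict contraction in $\LL$ on short time intervals, again up to lower order terms.

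Several of our tools are borrowed. The sign argument in Lemma~\ref{lem_ode} is the usual one for monotone operators. Comparing two particles through the effective viscous flux goes back to one-dimensional viscoelasticity \cite{Pego}, and it is at the heart of the compactness method of Bresch and Jabin \cite{BJ}. Lemma~\ref{lem_ell}(i) and the use of Osgood's lemma follow the Lagrangian proof of Yudovich's theorem \cite{Yud,MP}. Norms with the time integral inside are common in dispersive equations, see \cite{BG} for example.

We point out what we do not prove. Our constants grow with $T$, and the exponent $\sigma$ is small and presumably far from optimal. We say nothing about the regularity of the boundary of the congested set. Most importantly, the method does not cover the model with inertia \cite{LM}, since then $W$ involves the acceleration and Lemma~\ref{lem_ell}(ii) has no obvious analogue.

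\smallskip

The note is organized as follows. Section~\ref{sec_prelims} collects facts about $K$ and about log-Lipschitz flows. In Section~\ref{sec_proof} we study the equation of a single particle and prove Proposition~\ref{prop_main}. In Section~\ref{sec_euler} we return to the Eulerian coordinates, construct the solutions, and prove Theorems~\ref{thm_main} and~\ref{thm_limit}.

\section{Preliminaries}\label{sec_prelims}

In this section and the next one, $C$ denotes constants with the dependence stated in Proposition~\ref{prop_main}. We write $\delta g:=g-\wt g$, and we set $\omega (r):=r\log (\ee +1/r)$. This function is increasing, and $\omega (r)\geq r$.

The kernel $K(z)=\int_0^\infty \ee^{-t}(4\pi t)^{-d/2}\ee^{-|z|^2/4t}\dd t$ is positive, radial and decreasing in $|z|$, and $\int K=1$. We write $K(r)$ for its radial profile. If $k$ is $K$ or one of the $\p_jK$, then
\begin{equation}\label{kernel}
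|k(z)|\leq C|z|^{1-d}\ee^{-|z|/2},\qquad |\na k(z)|\leq C|z|^{-d}\ee^{-|z|/2},\qquad |\na^2k(z)|\leq C|z|^{-d-1}.
\end{equation}
It follows in the standard way that, for bounded $g$, the function $k*g$ is bounded by $C\| g\|_\infty$ and has modulus of continuity $C\| g\|_\infty \omega$. In particular, for a Lagrangian solution the fields $v=u\circ X^{-1}$ and $W=w\circ X^{-1}$ are bounded and have modulus of continuity $C\omega$ in $x$.

Since $\Delta K=K$ away from the origin, symmetry gives $\int_{|z|>r}\na^2K=d^{-1}\,\mathrm{Id}\int_{|z|>r}K$. Hence these integrals are bounded, and the principal value formula for $\na^2(K*g)$ takes the form
\begin{equation}\label{pv}
\na^2(K*g)(x)=\int \na^2K(x-z)(g(z)-g(x))\dd z
\end{equation}
at almost every $x$ at which the integral converges absolutely.

Next, suppose that $r(t)>0$ satisfies $|r'|\leq C_1\omega (r)$ on $[0,T]$. Then $\Lambda :=\log (\ee +1/r)$ satisfies $|\Lambda'|\leq |(\log r)'|\leq C_1\Lambda$. Thus $\Lambda (t)/\Lambda (s)$ lies between $\ee^{-C_1|t-s|}$ and $\ee^{C_1|t-s|}$. This gives, with $\lambda :=\ee^{-C_1T}$,
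\begin{equation}\label{holder}
r(t)\leq C(r(s)^\lambda +r(s))\qquad \text{for }s,t\in [0,T],
\end{equation}
and, by integrating the bound on $(\log r)'$,
\begin{equation}\label{short}
r(t)\geq \phi_\kappa (r(s))\quad \text{for }|t-s|\leq \tau ,\qquad \text{where }\phi_\kappa (r):=r(\ee +1/r)^{-\kappa},\quad \kappa :=\ee^{C_1\tau}-1.
\end{equation}
The function $\phi_\kappa$ is increasing, and $\phi_\kappa (r)\uparrow r$ as $\tau \downarrow 0$. Both estimates apply to the distance $r(t)=|X(t,y)-X(t,y')|$ between two trajectories.

We will use the following part of the theory of DiPerna and Lions \cite[Sections II and III]{DL}. Let $v$ be bounded, with modulus of continuity $C\omega$ in $x$, and suppose that $v\in L^1_tW^{1,1}_{loc}$ and $\div v\in L^\infty$. Then its flow satisfies \eqref{jac} with $J=\exp \int_0^t(\div v)\circ X$. Moreover, given $c,n^0\in L^\infty$, the problem $\p_tn+\div (nv)=cn$, $n(0)=n^0$, has exactly one bounded distributional solution, and
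\begin{equation}\label{dl}
n(t,X(t,y))=n^0(y)\exp \int_0^t(c-\div v)(s,X(s,y))\dd s.
\end{equation}
We also note that, if homeomorphisms $Y_j$ converge locally uniformly to a homeomorphism $Y$, and $|Y_j^{-1}(A)|+|Y^{-1}(A)|\leq C|A|$ for all Borel sets $A$, then
\begin{equation}\label{comp}
g_j\to g\ \text{ in }L^1_{loc}\quad \Longrightarrow \quad g_j\circ Y_j\to g\circ Y\ \text{ in }L^1_{loc}.
\end{equation}
This follows by approximating $g$ with continuous functions.

\begin{lemma}[Elliptic estimates in the Lagrangian coordinates]\label{lem_ell}\mbox{}
\begin{enumerate}
\item[(i)] Let $X,\wt X$ be homeomorphisms with Jacobians $J,\wt J\in [M^{-1},M]$, let $g,\wt g$ be bounded by $C$, and let $k$ be $K$ or $\p_jK$. Then
\[
|k_X[g]-k_{\wt X}[\wt g]|\leq |k|_X[|\delta g|]+C\omega (\| \delta X\|_\infty +\| \delta J\|_\infty ).
\]
\item[(ii)] Let $(X,J,m,q)$ be a Lagrangian solution, and let $E\subset \R^d$ satisfy $|E|\leq A$. There are $\tau >0$ and $\theta <1$, depending only on $A$ and on the parameters in Proposition~\ref{prop_main}, with the following property. If $I\subset[0,T]$ is an interval of length at most $\tau$, and $g\geq 0$ vanishes for $y\notin E$, then
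\[
\| K_X[g]\|_{\LL (I)}\leq \theta \| g\|_{\LL (I)},\qquad \big\| |\na K|_X[g]\big\|_{\LL (I)}\leq C\| g\|_{\LL (I)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a:=\| \delta X\|_\infty$, $z:=X(y)-X(y')$ and $\wt z:=\wt X(y)-\wt X(y')$, so that $|z-\wt z|\leq 2a$. The difference equals
\[
\int k(z)\,\delta g\,J\dd y'+\int k(z)\,\wt g\,\delta J\dd y'+\int (k(z)-k(\wt z))\,\wt g\wt J\dd y'.
\]
The first two terms are bounded by $|k|_X[|\delta g|]+C\| \delta J\|_\infty$. In the third one, the region $|z|\leq 4a$, where $|\wt z|\leq 6a$, contributes at most $C\int_{|z|\leq 6a}|z|^{1-d}\dd z\leq Ca$, by \eqref{jac} for $X$ and for $\wt X$. In the region $|z|>4a$ we have $|k(z)-k(\wt z)|\leq Ca|z|^{-d}\ee^{-|z|/4}$, which contributes at most $C\omega (a)$.

(ii) Fix $s\in I$ and $y$, and let $x:=X(s,y)$, $z:=X(s,y')$. For $t\in I$, \eqref{lagr} and \eqref{short} give
\[
J(t,y')\leq \ee^{C\tau}J(s,y'),\qquad K(X(t,y)-X(t,y'))\leq K(\phi_\kappa (|x-z|)).
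\]
The right-hand sides do not depend on $t$, so we can integrate $g$ in time first. Let $B$ be the ball centred at $0$ with $|B|=MA$. Since $|X(s,E)|\leq |B|$ and $K\circ \phi_\kappa$ is decreasing,
\[
\int_IK_X[g](t,y)\dd t\leq \| g\|_{\LL (I)}\,\ee^{C\tau}\int_BK(\phi_\kappa (|z|))\dd z.
\]
By \eqref{kernel} the last integral is finite if $(d-1)(1+\kappa )<d$. By dominated convergence it tends to $\int_BK<1$ as $\tau \to 0$. This proves the first estimate. The second one follows in the same way, as $\int_{\R^d}\phi_\kappa (|z|)^{1-d}\ee^{-\phi_\kappa (|z|)/2}\dd z\leq C$ for small $\kappa$.
\end{proof}

\section{Proof of Proposition~\ref{prop_main}}\label{sec_proof}

We begin with the equation of a single particle,
\begin{equation}\label{ode}
m_i'=m_i(w-H_i(q)),\qquad m_i\geq 0,\qquad (\eta ,q)\in \beta ,\qquad \eta =\sum_im_i,
\end{equation}
where $w\in L^\infty (0,T)$ is regarded as given. We set
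\[
\ell (r):=\int_0^r\min (2,1/s)\dd s,
\]
which is a logarithm modified near the vacuum.

\begin{lemma}[Comparison of two particles]\label{lem_ode}
Let $\beta ,\wt\beta \in \BL_L$, where $\wt\beta$ is $\eps$-close to $\beta$. Let $(m,q,w)$ and $(\wt m,\wt q,\wt w)$ solve \eqref{ode} on $[0,T]$ with the laws $\beta$ and $\wt\beta$, and suppose that $\eta ,\wt\eta ,q,\wt q\leq M$ and $|w|,|\wt w|\leq C$. Set
\begin{equation}\label{def_E}
\zeta :=\ell (\eta )-\ell (\wt\eta ),\qquad \EE :=\eps +\int_{\{ |\zeta |\leq 2\eps \}}|\zeta'|\dd t.
\end{equation}
Then, for $0\leq s\leq t\leq T$,
\begin{equation}\label{ode1}
\int_s^t|\delta q|\leq \int_s^t|\delta w|+C\Big( |\delta m(s)|+\int_s^t|\delta m|+\EE \Big) ,
\end{equation}
and
\begin{equation}\label{ode2}
\sup_{[0,T]}|\delta m|+\int_0^T|\delta q|\leq C\Big( |\delta m(0)|+\int_0^T|\delta w|+\EE \Big) .
\end{equation}
If $\eps =0$ then $\EE =0$.
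\end{lemma}

It will be essential that the first term on the right-hand side of \eqref{ode1} has coefficient $1$.

\begin{proof}
The last claim holds because $\zeta'=0$ almost everywhere on $\{ \zeta =0\}$. Let $a_i(m):=\ell'(\eta )m_i$. These are nonnegative functions of $m$, Lipschitz on bounded sets, and their sum is $\mu :=\min (2\eta ,1)$. We have
\begin{equation}\label{ell_eq}
\ell (\eta )'=\sum_ia_i(m)(w-H_i(q)).
\end{equation}
As $G_i$ is Lipschitz and nonincreasing, $H_i(q)-H_i(\wt q)=b_i\,\delta q$ with $1\leq b_i\leq C$. Subtracting from \eqref{ell_eq} the equation for $\ell (\wt\eta )$ gives
\begin{equation}\label{zeta_eq}
|\zeta'+b\,\delta q|\leq |\delta w|+C|\delta m|,\qquad \text{where }b:=\sum_ia_i(m)b_i\in [\mu ,C].
\end{equation}
We claim that
\begin{equation}\label{vac}
|\delta q|\leq b|\delta q|+C|\delta m|+\eps .
\end{equation}
It suffices to estimate $(1-\mu )|\delta q|$, which vanishes if $\eta \geq 1/2$. If $\eta ,\wt\eta \leq 1/2$ then $|\delta q|\leq L|\delta \eta |+\eps$ by (P1). If $\eta <1/2<\wt\eta$ then $1-\mu \leq 2|\delta \eta |$. This proves \eqref{vac}.

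Let $(r',p')\in \beta$ be within $\eps$ of $(\wt\eta ,\wt q)$ in each coordinate. If $\zeta >2\eps$ then $\eta >\wt\eta +\eps \geq r'$, and so $q\geq p'\geq \wt q-\eps$ by monotonicity. The case $\zeta <-2\eps$ is symmetric. Thus
\[
\sgn (\zeta )\,\delta q\geq |\delta q|-2\eps \qquad \text{on }\{ |\zeta |>2\eps \},
\]
and on this set we multiply $\zeta'+b\,\delta q$ by $\sgn \zeta$ and use \eqref{zeta_eq}. On its complement we use only that $|\zeta |'\leq |\zeta'|$ and $b|\delta q|\leq |\zeta'|+|\delta w|+C|\delta m|$. Together with \eqref{vac} this shows that, almost everywhere,
\[
|\zeta |'+|\delta q|\leq |\delta w|+C|\delta m|+C\eps +2|\zeta'|\,1_{\{ |\zeta |\leq 2\eps \}}.
\]
Integration over $(s,t)$ gives \eqref{ode1}. Finally \eqref{ode} implies that
\begin{equation}\label{dm}
|\delta m'|\leq C(|\delta m|+|\delta q|+|\delta w|).
\end{equation}
We integrate \eqref{dm}, insert \eqref{ode1} with $s=0$ and apply Gronwall's inequality to obtain \eqref{ode2}.
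\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Part (i) is proved in Steps 1--2 and part (ii) in Steps 3--4. In Steps 1--2 we apply Lemma~\ref{lem_ode} to the two solutions at the same label $y$, and we denote by $\overline\EE$ the essential supremum in $y$ of the quantity $\EE$ from \eqref{def_E}. Note that $D$ and $\overline\EE$ are bounded by $C$.\\

\noindent\texttt{Step 1.} We show that, for some $\sigma_1\in (0,1]$,
\begin{equation}\label{step1}
\sup_{t\leq T}D(t)+\| \delta q\|_{\LL}+\| \delta w\|_{\LL}\leq C(D(0)+\overline\EE )^{\sigma_1}.
\end{equation}

By \eqref{uw}, Lemma~\ref{lem_ell}(i) and the bound $|\eta f(X)-\wt\eta f(\wt X)|\leq CD$,
\begin{equation}\label{dudw}
|\delta w|\leq K_X[|\delta q|]+C\omega (D),\qquad |\delta u|\leq C|\na K|_X[|\delta q|]+C\omega (D).
\end{equation}
Let $E$ be the set of labels at which $\eta$ or $\wt\eta$ exceeds $1/2$ at some time. Since $\eta (t)\leq \ee^{CT}\eta (0)$, and similarly for $\wt\eta$, Chebyshev's inequality gives $|E|\leq C$. Outside $E$ we have $|\delta q|\leq CD+\eps$, by (P1).

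Take $\tau ,\theta$ from Lemma~\ref{lem_ell}(ii), and let $I=(s,t)$ with $t-s\leq \tau$. Set
\[
Q:=\| \delta q\|_{\LL (I)}<\infty ,\qquad R(t):=D(s)+\overline\EE +\int_s^t\omega (D).
\]
Splitting $\delta q$ into its parts on $E$ and outside $E$, we deduce from \eqref{dudw} that
\[
\| \delta w\|_{\LL (I)}\leq \theta Q+CR(t),\qquad \| \delta u\|_{\LL (I)}\leq CQ+CR(t).
\]
Now \eqref{ode1} gives $Q\leq \theta Q+CR(t)$. As $\theta <1$, we conclude that
\begin{equation}\label{QR}
\| \delta q\|_{\LL (I)}+\| \delta w\|_{\LL (I)}+\| \delta u\|_{\LL (I)}\leq CR(t).
\end{equation}
By \eqref{lagr} and \eqref{dm}, the time derivatives of $\delta X$, $\delta J$ and $\delta m$ are bounded by $C(|\delta u|+|\delta q|+|\delta w|+D)$. Hence $D(t)\leq CR(t)$, and so $0\leq R'\leq C\omega (R)$. Adding a positive constant to $R$, using \eqref{holder} and letting the constant tend to $0$, we obtain
\[
R(t)\leq C(D(s)+\overline\EE )^\lambda
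\]
for some $\lambda \in(0,1]$. This bounds $D$ on $I$, as well as the left-hand side of \eqref{QR}. Iterating over $\lceil T/\tau \rceil$ consecutive intervals gives \eqref{step1}.\\

\noindent\texttt{Step 2.} We show that $\overline\EE \leq C\eps^{\sigma_1/3}$. Together with \eqref{step1}, this proves (i).\\

We may assume that $\eps >0$. The translate of a Lagrangian solution by a time $h>0$ is a Lagrangian solution on $[0,T-h]$, with the same pressure law. For this pair $\overline\EE =0$ and $D(0)\leq Ch$. Thus Step 1 gives
\[
\int_0^{T-h}\big( |q(t+h,y)-q(t,y)|+|w(t+h,y)-w(t,y)|\big) \dd t\leq Ch^{\sigma_1}
\]
for small $h$, and so for all $h<T$, for almost every $y$. The same holds for $\wt q,\wt w$. By \eqref{ell_eq} it holds for $\zeta'$ too, since $m,\wt m$ are Lipschitz in time. We extend $\zeta'$ by zero for $t>T$ and we set $\psi (t):=h^{-1}\int_t^{t+h}\zeta'$, where $h\in (0,1]$. Then, for almost every $y$,
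\[
\int_0^T|\zeta'-\psi |\dd t\leq Ch^{\sigma_1},\qquad |\psi'|\leq C/h.
\]
Let $S(x):=\max (-1,\min (1,x/h))$. Since $|x|\leq xS(x)+h$, we have
\[
|\zeta'|\leq \zeta'S(\psi )+h+2|\zeta'-\psi |.
\]
Let $\overline\zeta$ be the truncation of $\zeta$ at the levels $\pm 2\eps$, so that $\overline\zeta{}'=\zeta'1_{\{ |\zeta |\leq 2\eps \}}$ almost everywhere. An integration by parts gives
\[
\int_{\{ |\zeta |\leq 2\eps \}}|\zeta'|\leq \int_0^T\overline\zeta{}'S(\psi )+Ch^{\sigma_1}\leq 4\eps +2\eps \int_0^T|S(\psi )'|+Ch^{\sigma_1}\leq C\eps h^{-2}+Ch^{\sigma_1}.
\]
It remains to take $h:=\eps^{1/3}$.\\

\noindent\texttt{Step 3.} We show that $X(t)$ is bi-Lipschitz.\\

We now apply \eqref{ode2}, with $\eps =0$, to two different particles of the same solution. For almost all $y,y'$ we obtain
\begin{multline}\label{pair}
\sup_t|m(t,y)-m(t,y')|+\int_0^T|q(t,y)-q(t,y')|\dd t\\
\leq C|y-y'|^\alpha +C\int_0^T|W(t,X(t,y))-W(t,X(t,y'))|\dd t.
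\end{multline}
The left-hand side is also bounded by $C$. We use the modulus of continuity of $W$ and \eqref{holder}, the latter both forwards and backwards in time. This gives $\lambda_1>0$ such that, for every $s\in [0,T]$,
\begin{equation}\label{rough}
\int_0^T|q(t,y)-q(t,y')|\dd t\leq C\min (1,|X(s,y)-X(s,y')|)^{\lambda_1}.
\end{equation}
Let $p:=q\circ X^{-1}$ and
\[
\Gamma (t,x):=1+\int \frac{\ee^{-|x-z|/4}}{|x-z|^d}\,|p(t,z)-p(t,x)|\dd z.
\]
Consider a time interval $I$ of length $\tau$ and a point $s\in I$. We write $\Gamma (t,X(t,y))$ as an integral over labels $y'$, and bound the kernel using \eqref{short}. Then we integrate in time using \eqref{rough}, and we change the variable to $z=X(s,y')-X(s,y)$. This gives
\[
\int_I\Gamma (t,X(t,y))\dd t\leq \tau +C\int \frac{\ee^{-\phi_\kappa (|z|)/4}}{\phi_\kappa (|z|)^d}\min (1,|z|)^{\lambda_1}\dd z.
\]
We fix $\tau$ so small that $d\kappa \leq \lambda_1/2$, which makes the last integral finite. Summing over consecutive intervals we obtain
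\begin{equation}\label{Gamma}
\| \Gamma \circ X\|_{\LL}\leq C.
\end{equation}

Next we verify that, at each time,
\begin{equation}\label{vlip}
|v(x)-v(x')|\leq C|x-x'|\,(\Gamma (x)+\Gamma (x')).
\end{equation}
Since $v$ is bounded and $K*(\rho f)$ is Lipschitz, it is enough to consider $\na K*p$ and $h:=|x-x'|\leq 1$. As $\int \na K=0$,
\[
\na K*p(x)-\na K*p(x')=\int \big( \na K(x-z)-\na K(x'-z)\big) (p(z)-p(x))\dd z.
\]
By \eqref{kernel} the region $|z-x|>2h$ contributes at most $Ch\Gamma (x)$. In the region $|z-x|\leq 2h$ we treat the two kernels separately. The first one is bounded by $Ch|x-z|^{-d}$, and it contributes at most $Ch\Gamma (x)$. The second one is bounded by $Ch|x'-z|^{-d}$, and its integral over this region is at most $Ch$. Since $|p(z)-p(x)|\leq |p(z)-p(x')|+M$, it contributes at most $Ch\Gamma (x')$. This proves \eqref{vlip}.

By \eqref{Gamma} and \eqref{vlip}, the function $t\mapsto \log |X(t,y)-X(t,y')|$ has total variation at most $C$, for almost all $y,y'$. By continuity,
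\begin{equation}\label{bilip}
C^{-1}|y-y'|\leq |X(t,y)-X(t,y')|\leq C|y-y'|\qquad \text{for all }y,y'.
\end{equation}

\noindent\texttt{Step 4.} We prove the H\"older estimates.\\

If $\alpha <1$, then \eqref{bilip} shows that the right-hand side of \eqref{pair} is at most $C|y-y'|^\alpha$ for $|y-y'|\leq 1$. This gives the claimed bounds on $m$ and $q$. If $\alpha =1$, we first obtain these bounds with the exponent $1/2$. Then $\rho f$ is bounded in $C^{0,1/2}$, and so $W$ is Lipschitz, by \eqref{vW} and \eqref{pv}. Another application of \eqref{pair} gives the bounds with $\alpha =1$.

It remains to estimate $U:=\na v\circ X$ and $\na X$. We have
\[
\na v=-V+\na K*(\rho f),\qquad V:=\na^2(K*p),
\]
and the second term is bounded and has modulus of continuity $C\omega$. By \eqref{Gamma}, formula \eqref{pv} applies to $g=p$ almost everywhere, and $\| U\|_{\LL}\leq C$. Let $h:=|x-x'|$, $B:=B(x,2h)$ and $k:=\na^2K$. As in the classical proof of Schauder's estimate, we write
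\begin{align*}
V(x)-V(x')={}&\int_Bk(x-z)(p(z)-p(x))\dd z-\int_Bk(x'-z)(p(z)-p(x'))\dd z\\
&+\int_{B^c}\big( k(x-z)-k(x'-z)\big) (p(z)-p(x'))\dd z\\
&+(p(x')-p(x))\int_{B^c}k(x-z)\dd z.
\end{align*}
The last integral is bounded. Hence, with $k_h(z):=|z|^{-d}\min (1,h/|z|)$,
\[
|V(x)-V(x')|\leq C|p(x)-p(x')|+C\sum_{\xi \in \{ x,x'\}}\int k_h(\xi -z)|p(z)-p(\xi )|\dd z.
\]
We take $x=X(t,y)$, $x'=X(t,y')$, and substitute $z=X(t,y'')$. By \eqref{bilip}, the kernels are bounded by $Ck_{h_0}(y-y'')$ and $Ck_{h_0}(y'-y'')$, where $h_0:=|y-y'|$. These bounds do not depend on $t$. Integrating in time and using the estimate of $q$ in $C^{0,\alpha'}_yL^1_t$, we obtain
\[
\int_0^T|V(t,X(t,y))-V(t,X(t,y'))|\dd t\leq Ch_0^{\alpha'}+C\int k_{h_0}(z)|z|^{\alpha'}\dd z\leq Ch_0^{\alpha'},
\]
since $0<\alpha'<1$. Thus $\| U\|_{C^{0,\alpha'}_yL^1_t}\leq C$.

Finally $v(t)\in W^{1,2}_{loc}$ and $X(t)$ is bi-Lipschitz, so the chain rule gives $\na X(t)=\mathrm{Id}+\int_0^tU\,\na X$ almost everywhere. By Gronwall's inequality,
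\[
|\na X(t,y)-\na X(t,y')|\leq C\int_0^T|U(s,y)-U(s,y')|\dd s\leq C|y-y'|^{\alpha'},
\]
which completes the proof.
\end{proof}

\section{From the Lagrangian to the Eulerian formulation}\label{sec_euler}

In this section we prove Theorems~\ref{thm_main} and~\ref{thm_limit}. We first show that bounded weak solutions are Lagrangian solutions, with a bound that is uniform in $\beta$.

Let $(n,p)$ be a bounded weak solution on $(0,T)$ with admissible data. By \eqref{vW} the field $v$ is bounded and log-Lipschitz, and $\div v$ is bounded. Interior elliptic estimates give $v\in L^\infty_tW^{1,2}_{loc}$. Thus \eqref{dl} applies with $c=G_i(p)$, and it shows that \eqref{jac}--\eqref{uw} hold, with $X(0)=\mathrm{id}$ and $J(0)=1$.

Let $G_*:=\max (0,G_1(0),\ldots ,G_N(0))$. Since $\p_t(m_iJ)=G_i(q)m_iJ$, we have
\[
\| \rho (t)\|_{L^1}\leq \ee^{G_*T}\| \rho^0\|_{L^1}.
\]
Let $B$ be the ball centred at $0$ with $|B|=2\ee^{G_*T}\| \rho^0\|_{L^1}$, so that $|\{ \rho (t)>1/2\} |\leq |B|$. Set $\theta_0:=\int_BK<1$ and $P:=\| p\|_{L^\infty}$. By (P1) we have $p\leq L+P\,1_{\{ \rho >1/2\}}$. This and (P2) give
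\begin{equation}\label{Wbound}
W\leq \theta_0P+C_0(1+\sqrt P),
\end{equation}
where $C_0=C_0(d,L,f)$. Let
\[
P':=\max \big( p_0,\ \theta_0P+C_0(1+\sqrt P)+G_*\big) ,
\]
and let $r'$ be the largest number such that $(r',P')\in \beta$. Then $\rho^0\leq r_0\leq r'$, and \eqref{lagr} and \eqref{Wbound} imply that
\[
\p_t\eta \leq \eta (P'-q).
\]
If $\eta >r'$ then $q\geq P'$, and so $\p_t\eta \leq 0$. Hence $\eta \leq r'$ for all times. Consequently $q>P'$ is possible only where $\eta =r'$, and only if $r'>0$, by (P1). However, $\p_t\eta =0$ almost everywhere on $\{ \eta =r'\}$, which forces $q\leq P'$ there. Thus $P\leq P'$. As $\theta_0<1$, this and (P2) show that
\begin{equation}\label{apriori}
\| p\|_{L^\infty}+\| \rho \|_{L^\infty}\leq C,
\end{equation}
with $C$ as in Theorem~\ref{thm_main}(i). It follows that $(X,J,m,q)$ is a Lagrangian solution whose bound $M$ has the same dependence.

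\begin{proof}[Proof of Theorem~\ref{thm_main}]
Uniqueness follows from Proposition~\ref{prop_main}(i) with $\eps =D(0)=0$. Part (ii) follows from Proposition~\ref{prop_main}(ii), since $n(t)=m(t)\circ X(t)^{-1}$. It remains to construct a solution.\\

\noindent\texttt{Step 1.} We assume that $\beta$ is the graph of a locally Lipschitz function on $[0,\infty )$.\\

In this step constants may depend on $\beta$. Given $h>0$, we set $n^h(t):=n^0$ for $t\leq 0$, and we proceed by induction over the intervals $[jh,(j+1)h]$. We let $v^h(t),W^h(t)$ be given by \eqref{vW}, with $\rho =\rho^h(t-h)$ and $p=\beta (\rho^h(t-h))$, and we let $X^h$ be the flow of $v^h$. We solve the ordinary differential equations
\[
\p_tm_i^h=m_i^h\big( W^h\circ X^h-H_i(\beta (\eta^h))\big) ,\qquad m^h(0)=n^0,
\]
and we set $n^h(t):=m^h(t)\circ X^h(t)^{-1}$.

Let $A\geq \| \rho^0\|_\infty$. As long as $\rho^h(t-h)\leq 2A$, we have $\p_t\eta^h\leq C(A)\eta^h$. Hence there is $T_1=T_1(A)>0$, independent of $h$, such that $\rho^h\leq 2A$ on $[0,T_1]$. On this interval $v^h,W^h,\div v^h$ are uniformly bounded, and $v^h,W^h$ have modulus of continuity $C\omega$ in $x$. Moreover $X^h$, its Jacobian, $m^h$ and $\beta (\eta^h)$ are uniformly Lipschitz in time. Lemma~\ref{lem_ell}(i), applied at two different times, shows that $v^h,W^h$ are equicontinuous in time as well.

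Thus, along a subsequence, $v^h\to v$ and $W^h\to W$ locally uniformly. The limit $v$ has the same bounds, including the one in $L^\infty_tW^{1,2}_{loc}$. The flows $X^h$ and their inverses converge locally uniformly to the flow $X$ of $v$ and to its inverse. Therefore $m^h$ converges locally uniformly to the solution $m$ of the same equations with $W\circ X$ in place of $W^h\circ X^h$. By \eqref{comp},
\[
n^h(t)\to n(t):=m(t)\circ X(t)^{-1}\qquad \text{in }L^1_{loc}
\]
for each $t$. Using the equicontinuity in time to remove the delay, we see that $v,W$ are given by \eqref{vW} with $p=\beta (\rho )$. In particular $\div v=p-W$, and \eqref{dl} shows that $(n,p)$ is a bounded weak solution on $(0,T_1)$. By \eqref{apriori} the construction can be repeated, with a fixed time step, until the time $T$.\\

\noindent\texttt{Step 2.} We consider a general $\beta \in \BL_L$.\\

Let $\chi (p):=\sqrt{1+(p-\beta (1/2))_+}-1$, so that $\chi(p)\leq \sqrt p$. For $j\geq 1$ let
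\[
\beta_j:=\{ (r+\chi (p)/j,\,p)\colon (r,p)\in \beta \}.
\]
Then $\beta_j\in \BL_{L+1}$ is the graph of a locally Lipschitz function on $[0,\infty )$, which agrees with $\beta$ on $[0,1/2]$. The data $n^0$ are admissible for $\beta_j$, with the same $p_0$. Step 1 provides solutions $(n^j,p^j)$, and the corresponding Lagrangian solutions have a common bound $M$.

For $k\geq j$ the law $\beta_k$ is $(\sqrt M/j)$-close to $\beta_j$. By Proposition~\ref{prop_main}(i), the sequences $X^j-\mathrm{id}$ and $m^j$ are Cauchy in $L^\infty$, and $q^j$ is Cauchy in $\LL$. By \eqref{holder} the inverse flows are equicontinuous, and so they converge uniformly too. The bounds on the Jacobians pass to the limit. Hence \eqref{comp}, used in space and time, shows that $(n^j,p^j)$ converges in $L^1_{loc}$ to some $(n,p)$. Along a subsequence the convergence holds boundedly and almost everywhere. We can therefore pass to the limit in \eqref{vW} and in the first equation of \eqref{sys}. Since $\beta$ is closed, $(\rho ,p)\in \beta$ almost everywhere. Thus $(n,p)$ is a bounded weak solution.
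\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
All the laws involved belong to $\BL_1$ and contain the point $(1,1)$. Hence the corresponding Lagrangian solutions have a common bound $M$. On $[0,1/2]$ we have $\rho^\gamma \leq 2^{-\gamma}$. A point $(p^{1/\gamma},p)$ with $p\leq 1/\gamma$ is within $1/\gamma$ of the horizontal part of $\beta_\infty$. If $1/\gamma \leq p\leq M$ then $|p^{1/\gamma}-1|\leq C\gamma^{-1}\log \gamma$. Thus the law $p=\rho^\gamma$ is $C\gamma^{-1/2}$-close to $\beta_\infty$.

The first estimate now follows from Proposition~\ref{prop_main}(i) for large $\gamma$, and it is trivial for bounded $\gamma$. The convergence in $L^1_{loc}$ follows from \eqref{holder} and \eqref{comp}. If $n^0\in C^{0,\alpha}$, then Theorem~\ref{thm_main}(ii) gives
\[
|n^\gamma \circ X^\gamma -n\circ X^\gamma |\leq |n^\gamma \circ X^\gamma -n\circ X|+C|X^\gamma -X|^\alpha \leq C\gamma^{-\alpha \sigma}.\qedhere
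\]
\end{proof}

\end{document}
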